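\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\dom}{dom}

\title[The Euler characteristic operator]
{A short proof that the Euler characteristic operator is trivial in $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-homology, de Rham operator, vector field, Kasparov theory}
\subjclass[2020]{Primary 19K33; Secondary 19K35, 19K56}

\begin{document}

\begin{abstract}
Rosenberg proved that the class of $d+d^*$, graded by parity, in the
$KO$-homology of a complete connected manifold $M$ is $\chi(M)$ times the
class of a point if $M$ is compact, and is zero otherwise. We derive both
statements from one explicit norm-continuous path of bounded operators. The
metric is never changed and no limit is taken. The only estimate needed is the
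one already used to define the class.
\end{abstract}

\maketitle

Let $M$ be a complete Riemannian manifold without boundary, of dimension
$n\ge1$, and let $\cH$ be the Hilbert space of real $L^2$ forms on $M$, graded
by parity of degree. The operator $d+d^*$ is essentially self-adjoint on smooth
compactly supported forms \cite{Ch}. Its closure $D$ is the \emph{Euler
characteristic operator}. The bounded operator
\[
F=D(1+D^2)^{-1/2}
\]
represents a class $[D]$ in the locally finite $K$-homology group
$KO_0(M)=KKO(C_0(M),\mathbb R)$; see \cite{BJ}, \cite{K1} and
\cite[Chapter 10]{HR}. For compact $M$, collapsing $M$ to a point sends $[D]$
to the index of $D$, which is $\chi(M)$ by Hodge theory.

With the signature grading, the same operator has a $K$-homology class that
records much more than an index. Rosenberg \cite{R} showed that with the parity
grading it records nothing more. His proof first makes $[D]$ independent of the
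metric, and removes a point from $M$ if $M$ is compact. It then rescales the
metric to obtain a unit vector field with bounded covariant derivative, and
follows the Witten-type deformation $D+\lambda A$ (cf.\ \cite{W}) to
$\lambda=\infty$, where $A$ is Clifford multiplication by the field. A series of
estimates shows that the limiting process is a homotopy. (An unpublished
topological proof by B.~Williams is also mentioned in \cite{R}, and described
there as no more elementary.) The same deformation underlies the equivariant
theorem of L\"uck and Rosenberg \cite{LR}, its proof by localization algebras
\cite{LWWX}, and Aligholi's recent extension to stratified spaces \cite{Al}.
Emerson and Meyer \cite[Theorem 39]{EM} recover the equivariant theorem in
another way, by comparing two Kasparov duals of $M$.

We keep the vector field and the operator $A$ from \cite{R}, but leave $D$ and
the metric alone. The point is that $A$ anticommutes with $F$ modulo locally
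compact operators, however badly the field behaves at infinity. So $F$ can
simply be rotated into $A$ wherever the field has length one. The ingredients of
this argument are known. The use of $A$ to exploit a vector field goes back to
Atiyah \cite{At}. The anticommutation is implicit in Kasparov's construction of
the Dirac element \cite[\S4]{K2}, and we prove it by the method of Baaj and Julg
\cite{BJ}. Rotating one symmetry into an anticommuting one is a standard device
\cite[Chapter 8]{HR}, and formula \eqref{path} below is modeled on the usual
formulas for a Kasparov product \cite[\S18]{Bl}, although no product is used.
Our contribution is only to observe that these ingredients give the whole
theorem directly, which we have not seen in print.

\begin{theorem}[Rosenberg]
Let $M$ be a connected complete Riemannian manifold without boundary. If $M$ is
not compact, then $[D]=0$ in $KO_0(M)$. If $M$ is compact and $x_0\in M$, then
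$[D]=\chi(M)\,[x_0]$, where $[x_0]$ is the image of $1\in\bZ=KO_0(\pt)$ under
the inclusion of $x_0$.
\end{theorem}

Little more than the definition of $KO_0$ is needed \cite{K1}. A \emph{cycle}
over $M$ consists of a graded real Hilbert space, a grading-preserving action of
$C_0(M)$, and a bounded operator $G$ such that:
\begin{enumerate}
\item[(C1)] $G$ is odd and self-adjoint;
\item[(C2)] $[G,f]$ is compact for all $f\in C_0(M)$;
\item[(C3)] $f(G^2-1)$ is compact for all $f\in C_0(M)$.
\end{enumerate}
The class of a cycle is additive under direct sums and does not change when $G$
moves along a norm-continuous path of cycles. It is zero if the cycle is
\emph{degenerate}, meaning that the operators in (C2) and (C3) all vanish. By
homotopy invariance, $KO_0$ of a closed ball is generated by the class of any of
its points. We take from the construction of $[D]$ that $(\cH,F)$ is a cycle,
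and that $f(D-z)^{-1}$ is compact for $f\in C_0(M)$ and non-real $z$
(ellipticity and Rellich's lemma).\footnote{Resolvents are taken on the
complexification of $\cH$, which affects neither norms nor compactness.}

We prepare for the proof with one analytic fact and one topological fact.
Identify vector fields with $1$-forms by the metric. For a vector field $V$, put
\[
A_V\,\omega=V\wedge\omega+\iota_V\omega .
\]
This bundle endomorphism is odd and symmetric, and $A_V^2=|V|^2$.

\begin{proposition}
If $V$ is a smooth vector field with compact support, then $FA_V+A_VF$ is
compact.
\end{proposition}

\begin{proof}
Write $T=A_V$. The symbol of $D$ at $\xi$ is, up to a scalar,
$c(\xi)=\xi\wedge{}-\iota_\xi$, and
$c(\xi)T+Tc(\xi)=\langle\xi,V\rangle-\langle\xi,V\rangle=0$. Hence, on smooth
compactly supported forms, $DT+TD$ is a compactly supported bundle endomorphism
$S$. Taking closures, we see that $T$ preserves $\dom D$ and that $DT+TD=S$
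there. For $\mu\ge0$ and $z=\pm i\sqrt{1+\mu^2}$, it follows that
\[
(D+z)^{-1}T+T(D-z)^{-1}=(D+z)^{-1}S\,(D-z)^{-1}.
\]
The right side is compact, because $S$ has compact support, and its norm is at
most $\|S\|/(1+\mu^2)$. Averaging over the two values of $z$ gives the same two
properties for $R_\mu T+TR_\mu$, where $R_\mu=D(1+\mu^2+D^2)^{-1}$. Since
$F\omega=\frac2\pi\int_0^\infty R_\mu\omega\,d\mu$ for $\omega\in\dom D$, we get
\[
FT+TF=\frac2\pi\int_0^\infty(R_\mu T+TR_\mu)\,d\mu ,
\]
a norm-convergent integral of compact operators.
\end{proof}

The topological fact is classical, and \cite{R} uses it without proof. We
include the usual argument for completeness.

\begin{lemma}\label{field}
A connected non-compact manifold $N$ without boundary has a smooth vector field
with no zeros.
\end{lemma}

\begin{proof}
This is clear for $N=\mathbb R$, so let $\dim N\ge2$. Exhaust $N$ by compact
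sets $\emptyset=K_0\subset K_1\subset\cdots$ such that no component of
$N\smallsetminus K_j$ is relatively compact. (Take regular sublevel sets of a
proper function $N\to[0,\infty)$, and add to each the finitely many relatively
compact components of its complement.) By Sard's theorem there is a vector field
with isolated zeros. Suppose that none of them lies in $K_j$, and let $p$ be one
of the finitely many in $K_{j+1}$. The component of $p$ in
$N\smallsetminus K_j$, with the other zeros deleted, is a connected open set not
contained in $K_{j+1}$. So a diffeomorphism compactly supported in this set
moves $p$ out of $K_{j+1}$ \cite[\S4]{Mi}. Transporting the field by finitely
many such diffeomorphisms clears $K_{j+1}$ of zeros and changes nothing on
$K_j$. Doing this for $j=0,1,2,\dots$ produces the required field.
\end{proof}

\begin{proof}[Proof of the Theorem]
\renewcommand{\qedsymbol}{}
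Let $B$ be empty if $M$ is not compact, and a closed coordinate ball centered at
$x_0$ if $M$ is compact. There is a smooth vector field $X$ on $M$ with
\[
|X|\le1\ \text{ everywhere},\qquad |X|=1\ \text{ outside } B.
\]
In the first case, normalize the field of Lemma~\ref{field}. In the second, do
the same on $M\smallsetminus\{x_0\}$ and multiply by a cutoff function that
vanishes near $x_0$. The operator $A=A_X$ is bounded and commutes with
functions. For $0\le t\le1$, define
\begin{equation}\label{path}
F_t=tA+\varphi_tF\varphi_t,\qquad\text{where }\
\varphi_t=\bigl(1-t^2|X|^2\bigr)^{1/4}.
\end{equation}
\end{proof}

\begin{lemma}\label{cycles}
The pairs $(\cH,F_t)$ form a norm-continuous path of cycles.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cycles}]
The path is norm-continuous because $(1-t^2s)^{1/4}$ is uniformly continuous for
$(t,s)\in[0,1]^2$. Condition (C1) is clear, and (C2) holds because
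$[F_t,f]=\varphi_t[F,f]\varphi_t$.

To check (C3), work in the algebra of bounded operators satisfying (C2). It
contains $F$, $A$ and $\varphi_t$. The elements $T$ for which $fT$ is compact
for all $f\in C_0(M)$ form a two-sided ideal, and we write $\sim$ for congruence
modulo this ideal. It suffices to test with $f\in C_c^\infty(M)$, and for such
$f$ the right sides of
\begin{align*}
f\,[F,\varphi_t]&=[F,f\varphi_t]-[F,f]\,\varphi_t,\\
f\,(FA+AF)&=(FA_{fX}+A_{fX}F)-[F,f]\,A
\end{align*}
are compact, by (C2) for $F$ and the Proposition. Thus
$F\varphi_t\sim\varphi_tF$ and $FA+AF\sim0$. Since also $F^2\sim1$,
\[
F_t^2=t^2|X|^2+t\,\varphi_t(FA+AF)\varphi_t+(\varphi_tF\varphi_t)^2
\sim t^2|X|^2+\varphi_t^4=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Theorem (continued)]
As $F_0=F$, Lemma~\ref{cycles} shows that $(\cH,F_1)$ represents $[D]$. Split
$\cH$ into the $L^2$ forms on $B$ and the $L^2$ forms on $M\smallsetminus B$.
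Since $\varphi_1$ vanishes outside $B$, the operator
$F_1=A+\varphi_1F\varphi_1$ preserves both summands and equals $A$ on the
second. There $A^2=1$ and $A$ commutes with $C_0(M)$, so the second summand is a
degenerate cycle. Hence $[D]$ is the class of the first summand.

If $M$ is not compact, the first summand is zero, and so $[D]=0$. If $M$ is
compact, $C(M)$ acts on the first summand through the surjective restriction map
$C(M)\to C(B)$. So this summand is a cycle over the ball $B$, and $[D]$ lies in
the image of $KO_0(B)\to KO_0(M)$. Therefore $[D]=m\,[x_0]$ for some integer
$m$, and collapsing $M$ to a point gives $m=\chi(M)$.
\end{proof}

\end{document}
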